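\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{On the surface decomposition conjecture for Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \setcounter{section}{-1}

\section{Introduction}

Let $(X,\sigma)$ be a projective hyper-K\"ahler manifold of dimension $2n\geq4$. Following Voisin \cite{voisintri}, $X$ is called \emph{surface decomposable} if there are smooth projective surfaces $S_1,\dots,S_n$ with holomorphic $2$-forms $\sigma_i$, a smooth projective variety $\Gamma$, and generically finite surjective morphisms
$$\phi:\Gamma\rightarrow X,\qquad \psi=(\psi_1,\dots,\psi_n):\Gamma\rightarrow S_1\times\dots\times S_n,$$
such that
\begin{equation}\label{eqdec}
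\phi^*\sigma=\psi_1^*\sigma_1+\dots+\psi_n^*\sigma_n.
\end{equation}
In other words, up to a finite correspondence, the symplectic structure of $X$ splits like that of a Hilbert scheme of points.

Voisin conjectured that every $X$ has this property. Besides Hilbert schemes and generalized Kummer varieties, she verified it for several families given by projective constructions, among them the varieties of lines and the intermediate Jacobian fibrations of cubic fourfolds. In this note we prove the conjecture for Lagrangian fibrations of any deformation type, provided that $b_2\geq5$ and that one characteristic number is nonzero.

Denote by $q$ the Beauville-Bogomolov form. The Fujiki constant $C(c_{2k})$ is the deformation invariant defined by
$$\int_Xc_{2k}(X)\,x^{2n-2k}=C(c_{2k})\,q(x)^{n-k},\qquad x\in H^2(X,\mathbb{C}).$$

\begin{theo}\label{theomain}
Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$ with $b_2(X)\geq5$ and $C(c_{2n-2})\neq0$. If $X$ carries a Lagrangian fibration, then $X$ is surface decomposable.
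\end{theo}

A subvariety $W\subset X$ of codimension $k$ is \emph{algebraically coisotropic} \cite{voisincois} if $\sigma_{|W}$ is the pull-back of a $2$-form by a dominant rational map from $W$ to a variety of dimension $2n-2k$.

\begin{coro}\label{coromain}
Let $X$ be a projective hyper-K\"ahler manifold which is of type $K3^{[n]}$, ${\rm Kum}_n$, ${\rm OG6}$ or ${\rm OG10}$, or which satisfies $\dim X\leq6$ and $b_2(X)\geq5$. Assume that ${\rm NS}(X)$ contains a nonzero isotropic class, as is always the case if $\rho(X)\geq5$. Then $X$ is surface decomposable, and for each $k\leq n$ it is swept out by algebraically coisotropic subvarieties of codimension $k$.
\end{coro}

\begin{rema}{\rm
All the constants $C(c_{2k})$ are expected to be positive (see \cite{bs}). We do not know how to prove that $C(c_{2n-2})\neq0$ for an arbitrary deformation type of dimension at least $8$. Our method says nothing when ${\rm NS}(X)$ is anisotropic, so the full conjecture remains open.}
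\end{rema}

\begin{rema}\label{remabase}{\rm
Two recent theorems will be used. The normal base of a Lagrangian fibration of a projective hyper-K\"ahler manifold is $\mathbb{P}^n$ \cite{oai1}; for smooth bases this is due to Hwang \cite{hwang}. Moreover, a nonzero nef isotropic line bundle has a power defining a Lagrangian fibration \cite{em}, \cite{oai2}.}
\end{rema}

The surfaces will be found in the singular fibers. For a Lagrangian fibration $f:X\rightarrow B$ and $b\in B$, put
$$a(b)=\min_{x\in X_b}{\rm rank}\,df_x,\qquad B_d=\{b\in B,\ a(b)\leq d\}.$$
The set $B_d$ is Zariski closed, and $\dim B_d\leq d$ by generic smoothness. It is known that the discriminant $B_{n-1}$ is a divisor \cite{ho}. The following result produces the deeper strata.

\begin{theo}\label{theostrata}
Let $f:X\rightarrow B$ be a Lagrangian fibration of a projective hyper-K\"ahler manifold of dimension $2n$, and let $1\leq k\leq n-1$. If $C(c_{2k})\neq0$, then $B_{n-k}$ has an irreducible component $Z$ of codimension $k$ in $B$. Every irreducible component of $f^{-1}(Z)$ is algebraically coisotropic.
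\end{theo}

For $k=n-1$ one obtains a subvariety $W$ of dimension $n+1$ on which $\sigma$ comes from a surface. If $W$ dominated $B$, one could add $n$ of its points in the fibers of $f$. This is the classical separation of variables (see \cite{hurtubise}), and it is also how \cite{voisintri} treats intermediate Jacobian fibrations. Our $W$, however, lies over a curve. We get around this by twisting $X$ so that it acquires a second fibration, transverse to the first, and by applying Theorem \ref{theostrata} to the second one. Pairs of Lagrangian fibrations were exploited for other purposes in \cite{klv} and \cite{hs}.

In the last section we use the Kuga-Satake argument of van Geemen and Voisin \cite{vgv} to describe the surface obtained in an example.

\section{Chern classes and singular fibers}\label{secstrata}

Let $f:X\rightarrow B=\mathbb{P}^n$ be a Lagrangian fibration, $L=f^*\mathcal{O}(1)$, and $h$ an ample line bundle on $X$. We need two theorems of Matsushita. Every irreducible component of every fiber is Lagrangian \cite{matsu1}, so that $f$ is flat. Furthermore $R^if_*\mathcal{O}_X\cong\Omega^i_B$ for all $i$ \cite{matsu2}.

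A covector $\xi\in T_b^*B$ defines a vector field $v_\xi$ on the scheme $X_b$ by $\sigma(v_\xi,\cdot)=f^*\xi$. These vector fields commute. Let $G_b$ be the smallest algebraic subgroup of ${\rm Aut}^0(X_b)$ whose Lie algebra contains them. It is connected and commutative. Let $G_b^{\rm aff}$ be its largest connected affine subgroup, and
$$\Lambda_b=\{\xi\in T_b^*B,\ v_\xi\in{\rm Lie}\,G_b^{\rm aff}\}.$$
Such groups are a standard tool in the study of singular fibers; see for example \cite{dcks}.

\begin{lemm}\label{lekernel}
For every $x\in X_b$ one has ${\rm Ker}\,df_x^*\subset\Lambda_b$, with equality for some $x$. In particular, $\Lambda_b$ has codimension $a(b)$ in $T_b^*B$, and $\bigcup_b\Lambda_b$ is Zariski closed in $T^*B$.
\end{lemm}

\begin{proof}
We have $df_x^*\xi=0$ if and only if $v_\xi(x)=0$. We claim that the stabilizer of $x$ in $G_b$ is affine. Indeed, its anti-affine part acts trivially on the jets of functions at each of its fixed points. Its fixed locus is thus open and closed in the connected scheme $X_b$, so it acts trivially. This gives the inclusion.

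Equality holds at a fixed point of $G_b^{\rm aff}$, which exists by Borel's theorem. Finally, $\bigcup_b\Lambda_b$ is the image of the closed set $\{(x,\xi),\ df_x^*\xi=0\}$ by a proper map.
\end{proof}

\begin{prop}\label{propchern}
Let $d=n-k$. If $\dim B_d<d$, then $c_{2k}(X)\cdot L^d=0$ in $H^*(X,\mathbb{Z})$.
\end{prop}

\begin{proof}
Choose a Hermitian metric $g$ on $X$, linear in its first argument. Consider the $\mathcal{C}^\infty$ complex vector bundle $E=\Omega_B\oplus\overline{\Omega}_B$ and the $\mathbb{C}$-linear map
$$u:f^*E\rightarrow\Omega_X,\qquad u(\beta,\overline{\xi})=f^*\beta+g(\,\cdot\,,v_\xi).$$
Since $v_\xi$ is killed by $df$, we have $u(\beta,\overline{\xi})(v_\xi)=g(v_\xi,v_\xi)$. Hence, if $u(\beta,\overline\xi)$ vanishes at $x$, then $v_\xi(x)=0$, and consequently $df_x^*\beta=0$. By Lemma \ref{lekernel},
\begin{equation}\label{eqker}
{\rm Ker}\,u_x\subset K_b:=\Lambda_b\oplus\overline{\Lambda}_b\qquad\text{for all }x\in X_b.
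\end{equation}
The subspace $K_b\subset E_b$ has complex codimension $2a(b)$.

Let $\Pi\subset B$ be a general linear subspace of codimension $d$. It misses $B_d$ by assumption. For $a>d$, the set $\Pi_a=\{b\in\Pi,\ a(b)=a\}$ has dimension at most $a-d$. We partition $\Pi_a$ into finitely many smooth locally closed subvarieties, over each of which the $K_b$ form a subbundle of $E$.

Let $\mathcal{V}$ be a finite dimensional complex vector space of $\mathcal{C}^\infty$ sections of $E_{|\Pi}$ generating every fiber. Consider
$$I_a=\Big\{(s,[\lambda],b)\in\mathcal{V}^{2d+1}\times\mathbb{P}^{2d}\times\Pi_a,\ \ \sum_{i=0}^{2d}\lambda_is_i(b)\in K_b\Big\}.$$
For fixed $([\lambda],b)$, the condition on $s$ is linear, of complex codimension $2a$. So $I_a$ is a finite union of manifolds of real dimension at most
$$\dim_\mathbb{R}\mathcal{V}^{2d+1}+4d+2(a-d)-4a=\dim_\mathbb{R}\mathcal{V}^{2d+1}-2(a-d).$$
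As $a>d$, the images of the $I_a$ do not cover $\mathcal{V}^{2d+1}$. Choose $s$ outside these images.

By (\ref{eqker}), the $2d+1$ sections $u(f^*s_i)$ of $\Omega_X$ are linearly independent at every point of $f^{-1}(\Pi)$. The restriction of $\Omega_X$ to $f^{-1}(\Pi)$ is therefore the sum of a trivial bundle and a bundle of rank $2n-2d-1=2k-1$, and its class $c_{2k}$ vanishes. The result follows, since $f^{-1}(\Pi)$ is a submanifold of class $L^d$.
\end{proof}

Next we bound the part of $H^1(X_b)$ which is seen by a component of $X_b$.

\begin{lemm}\label{lealb}
Let $F$ be a desingularization of an irreducible component of $X_{b,{\rm red}}$, and let $H$ be the image of $H^1(X_b,\mathbb{Q})\rightarrow H^1(F,\mathbb{Q})$. Then $H$ is a sub-Hodge structure and $h^{1,0}(H)\leq a(b)$.
\end{lemm}

\begin{proof}
The first assertion holds because the pull-back is a morphism of mixed Hodge structures. As $H^1(F,\mathbb{Q})$ is a birational invariant, we may choose $F$ to be $G_b$-equivariant.

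Contracting $v_\xi$ with $c_1(h)\in H^1(X,\Omega_X)$ defines a morphism
$$\kappa:\Omega_B\rightarrow R^1f_*\mathcal{O}_X.$$
On a smooth fiber, $\kappa$ is the differential of the isogeny given by the polarization. Thus $\kappa$ is generically bijective. Its source and target are isomorphic vector bundles on $\mathbb{P}^n$, so its determinant vanishes nowhere. Since $f$ is flat and all the $R^if_*\mathcal{O}_X$ are locally free, their formation commutes with base change. Hence $\kappa_b:T_b^*B\rightarrow H^1(X_b,\mathcal{O}_{X_b})$ is an isomorphism.

The space $H^{0,1}$ is the image of $H^1(X_b,\mathbb{C})$ in $H^1(F,\mathcal{O}_F)$. It is therefore contained in the image of
$$T_b^*B\stackrel{\kappa_b}{\rightarrow}H^1(X_b,\mathcal{O}_{X_b})\rightarrow H^1(F,\mathcal{O}_F).$$
Up to a constant, this composite is induced by the differential of the morphism $G_b\rightarrow{\rm Pic}^0(F)$, $\gamma\mapsto\gamma^*h\otimes h^{-1}$. This morphism is constant on the rational variety $G_b^{\rm aff}$. So the composite vanishes on $\Lambda_b$, and its rank is at most $a(b)$.
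\end{proof}

\begin{prop}\label{propcois}
Let $Z\subset B_d$ be an irreducible subvariety of dimension $d\geq1$. Then every irreducible component $W$ of $f^{-1}(Z)$ is algebraically coisotropic.
\end{prop}

\begin{proof}
By flatness, $W$ dominates $Z$ and has dimension $n+d$. Choose a proper hypercovering $W_\bullet\rightarrow f^{-1}(Z)$ by smooth projective varieties, where $W_0$ is the disjoint union of desingularizations of the components. Let $b\in Z$ be general. Then $Z$ is smooth at $b$, the maps $W_i\rightarrow Z$ are smooth over $b$ for $i\leq2$, and the fibers $W_{\bullet,b}$ form a proper hypercovering of $X_b$.

The pull-back of $\sigma$ vanishes on the fibers of $W_i\rightarrow Z$. Contracting it with local lifts of a vector $t\in T_bZ$ thus gives a well defined holomorphic $1$-form $\eta_t$ on $W_{0,b}$. The two pull-backs of $\eta_t$ to $W_{1,b}$ agree, because both are obtained from $\sigma$ by the same construction on $W_1$. As $\eta_t$ is closed, it is a cocycle in the de Rham complex of $W_{\bullet,b}$. By cohomological descent, its class on $W_{0,b}$ comes from $H^1(X_b,\mathbb{C})$.

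Let $F$ be a component of $W_{0,b}$ lying over $W$, and let $x\in F$ be general. The subspace $T_xW\subset T_xX$ contains the Lagrangian subspace $T_xF$. Hence the kernel of $\sigma_{|T_xW}$ is $(T_xW)^\perp$. It has dimension $n-d$ and equals
$$\{v\in T_xF,\ \eta_t(v)=0\text{ for all }t\in T_bZ\}.$$
In particular the $\eta_t$ span a space of $1$-forms of dimension $d$ on $F$. This space lies in $H^{1,0}$, with $H$ as in Lemma \ref{lealb}, so it equals $H^{1,0}$. The Hodge structure $H$ defines a quotient $Q$ of ${\rm Alb}(F)$, and the kernel of $\sigma_{|W}$ is the tangent space to the fibers of $F\rightarrow Q$.

The general leaves of the foliation ${\rm Ker}\,\sigma_{|W}$ are therefore algebraic. They are the fibers of a dominant rational map $W\dashrightarrow S$, with $S$ smooth projective of dimension $2d$. Being closed, $\sigma_{|W}$ descends to a rational $2$-form $\sigma_S$ on $S$. This form is holomorphic, since its pull-back to a desingularization of $W$ is holomorphic.
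\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{theostrata}]
Let $d=n-k$. As $q(L)=0$, taking the coefficient of $t^d$ in the Fujiki relation for $x=h+tL$ gives
$$\binom{2d}{d}\int_Xc_{2k}(X)\,L^dh^d=2^d\,C(c_{2k})\,q(L,h)^d\neq0.$$
So $\dim B_d=d$ by Proposition \ref{propchern}, and Proposition \ref{propcois} applies.
\end{proof}

We now prepare the proof of Theorem \ref{theomain}. Let $B^0\subset B$ be the set of regular values of $f$ and $X^0=f^{-1}(B^0)$. The flows of the $v_\xi$ make $X^0$ a torsor under its relative Albanese variety
$$A=T^*B^0/\mathcal{L},$$
where $\mathcal{L}$ is the lattice of periods. By the theory of action-angle coordinates, $\mathcal{L}$ is Lagrangian. The canonical symplectic form of $T^*B^0$ thus descends to a form $\sigma_A$ on $A$, and with a suitable sign any local Lagrangian section of $f$ identifies $(X^0,\sigma)$ with $(A,\sigma_A)$. The addition map $A\times_{B^0}A\rightarrow A$ pulls $\sigma_A$ back to ${\rm pr}_1^*\sigma_A+{\rm pr}_2^*\sigma_A$.

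\begin{lemm}\label{lejac}
There are an integer $m>0$ and a dominant rational map $\mu:X\dashrightarrow A$ over $B$, \'etale on the general fiber, such that $\mu^*\sigma_A=m\sigma$.
\end{lemm}

\begin{proof}
Let $M\subset X$ be a multisection of degree $m$, and put $\mu(x)=\sum_{y\in M_b}(x-y)$ for $x\in X_b$. By additivity,
$$\mu^*\sigma_A=m\sigma-f^*{\rm Tr}_{M/B}(\sigma_{|M}).$$
The trace is a holomorphic $2$-form on $\mathbb{P}^n$, so it is zero.
\end{proof}

\begin{prop}\label{proptwist}
Assume $b_2(X)\geq5$ and $\rho(X)=2$. Then there is a projective deformation $(X',\sigma')$ of $(X,\sigma)$ with two Lagrangian fibrations
$$f_1:X'\rightarrow B,\qquad f_2:X'\rightarrow B'$$
such that $(f_1,f_2)$ is finite, and such that the pair $(A,\sigma_A)$ attached to $f_1$ is algebraically isomorphic to the one attached to $f$.
\end{prop}

\begin{proof}
We use degenerate twistor deformations \cite{verbitsky}. Let $\omega_B$ be a K\"ahler form in the class of $\mathcal{O}(1)$. For $t\in\mathbb{C}$, the form $\sigma_t=\sigma+tf^*\omega_B$ is holomorphic symplectic for a unique complex structure $X_t$ on the manifold underlying $X$, and $f:X_t\rightarrow B$ is a holomorphic Lagrangian fibration. By \cite{sv}, every $X_t$ is K\"ahler.

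Vertical vectors have the same contraction with $\sigma_t$ as with $\sigma$. So the lattice $\mathcal{L}$ and the pair $(A,\sigma_A)$ do not depend on $t$. When $X_t$ is projective this identification is algebraic, because an isomorphism between the variations of Hodge structure of two abelian schemes is algebraic.

We now choose $t$. By \cite{av}, there is an integer $N$ with the following property: if a deformation of $X$ has no integral $(1,1)$-class $z$ with $-N\leq q(z)<0$, then its K\"ahler cone is its positive cone. Take an odd prime $p>N$ dividing neither $L$ nor the discriminant of $q$. The quadratic space $L^\perp/L$ over $\mathbb{F}_p$ has dimension $b_2-2\geq3$, so it has a nonzero isotropic vector. Hence there is $\beta\in H^2(X,\mathbb{Z})$ such that $L$ and $\beta$ span a totally isotropic plane modulo $p$. Changing $\beta$ by a multiple of $p$, we may assume $q(L,\beta)\neq0$. Put
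$$t=-q(\sigma,\beta)/q(L,\beta),\qquad X'=X_t,\qquad\sigma'=\sigma_t,\qquad f_1=f.$$

The classes $L$ and $\beta$ are orthogonal to $[\sigma_t]=[\sigma]+tL$, so they lie in ${\rm NS}(X')$. Moreover ${\rm NS}(X')\cap L^\perp={\rm NS}(X)\cap L^\perp$ has rank $1$. Thus ${\rm NS}(X')$ has rank $2$ and signature $(1,1)$, and $X'$ is projective by Huybrechts' criterion \cite{huy}.

As $L$ and $\beta$ are independent modulo $p$, they span a subgroup of ${\rm NS}(X')$ of index prime to $p$. All values of $q$ on ${\rm NS}(X')$ are therefore divisible by $p$, and the K\"ahler cone of $X'$ is its positive cone. The second boundary ray of the positive cone in ${\rm NS}(X')_\mathbb{R}$ is rational, like the first. It is generated by a nef isotropic class $L'$, which defines a Lagrangian fibration $f_2$ by Remark \ref{remabase}. Since $L+L'$ is ample, $(f_1,f_2)$ is finite.
\end{proof}

The next lemma will remove the assumption on the Picard number (compare \cite{voisintri}).

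\begin{lemm}\label{lespec}
Let $\mathcal{X}\rightarrow T$ be a smooth projective family of hyper-K\"ahler manifolds over a smooth connected algebraic curve. If uncountably many fibers are surface decomposable, then all of them are.
\end{lemm}

\begin{proof}
Fix $0\in T$. After shrinking $T$ around $0$, choose a relative symplectic form $\sigma$. The data $(\Gamma,S_i,\phi,\psi)$ are parameterized by countably many varieties, on which the existence of forms $\sigma_i$ satisfying (\ref{eqdec}) is a closed condition. After a base change and further shrinking, we may thus assume that such data exist in smooth families over $T\setminus\{0\}$, with algebraic relative forms $\sigma_i$.

Since $\psi_*\phi^*\sigma=(\deg\psi)\sum{\rm pr}_i^*\sigma_i$, the class of $\sigma_i$ is the image of the class of $\sigma$ by a morphism of polarized variations of Hodge structure. Such a morphism has constant operator norm for the Hodge metrics. Hence
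\begin{equation}\label{eqbound}
\int_{S_{i,t}}\sigma_i\wedge\overline{\sigma}_i\quad\text{stays bounded as }t\rightarrow0.
\end{equation}

Extend $\Gamma$ to a normal variety, projective over $\mathcal{X}$, and let $\Gamma_0$ be a component of its central fiber dominating $\mathcal{X}_0$. The valuation defined by $\Gamma_0$ restricts nontrivially to the function field of the family $S_i$, so this restriction is again divisorial. We can therefore extend $S_i$ to a normal projective family over $T$ in such a way that $\Gamma_0$ dominates a component $S_{i,0}$ of its central fiber. After a further base change and normalization, all these families are smooth over $T$ at the generic points of $\Gamma_0$ and of the $S_{i,0}$.

By (\ref{eqbound}), $\sigma_i$ has no pole along $S_{i,0}$. By Fatou's lemma, its restriction $\sigma_{i,0}$ is square integrable, so it is holomorphic on a desingularization of $S_{i,0}$. The identity (\ref{eqdec}) now restricts to $\Gamma_0$. Its left hand side is generically nondegenerate, so $\Gamma_0\dashrightarrow\prod S_{i,0}$ is generically finite and dominant. Resolving singularities and indeterminacies gives a surface decomposition of $\mathcal{X}_0$.
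\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
The small deformations of $X$ to which $L$ and $h$ extend keep the Lagrangian fibration \cite{matsu3}. By the local Torelli theorem, the very general one has Picard number $2$. So $X$ lies in a smooth projective family over an algebraic curve in which uncountably many fibers have Picard number $2$ and a Lagrangian fibration. By Lemma \ref{lespec}, we may assume $\rho(X)=2$.

Let $(X',\sigma',f_1,f_2)$ be as in Proposition \ref{proptwist}. Apply Theorem \ref{theostrata} to $f_2$, with $k=n-1$. We get a curve $Z\subset B'$, an irreducible variety $W\subset f_2^{-1}(Z)$ of dimension $n+1$, and a dominant rational map
$$\pi:W\dashrightarrow S,\qquad \sigma'_{|W}=\pi^*\sigma_S,$$
to a smooth projective surface. The map $W\rightarrow B\times Z$ is finite, hence surjective for dimension reasons. Thus $f_1:W\rightarrow B$ is surjective, and its fibers $W_b$ are curves.

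Let $\mu':X'\dashrightarrow A$ be given by Lemma \ref{lejac} for $f_1$, with $\mu'^*\sigma_A=m'\sigma'$. For general $b$, consider the tangent lines to the curve $\mu'(W_b)$ at its smooth points. They span the Lie algebra of a nonzero abelian subvariety of $A_b$, namely the one generated by the differences of points lying on a common component. These subvarieties form an abelian subscheme of $A$ over a dense open set of $B$.

This subscheme must be all of $A$. Otherwise it would split off up to isogeny, and $H^2(X_b,\mathbb{Q})$ would contain two independent monodromy invariant classes. By the global invariant cycle theorem, this contradicts the fact that $H^2(X,\mathbb{Q})\rightarrow H^2(X_b,\mathbb{Q})$ has rank $1$ \cite{oguiso}.

We can therefore find points $x_1,\dots,x_n\in W_b$ at which $W\rightarrow B$ is smooth and $\pi$ is defined, and whose tangent lines to $W_b$ have independent images in ${\rm Lie}\,A_b$. Let $Y$ be the component of $W\times_B\dots\times_BW$ ($n$ factors) containing the smooth point $(x_1,\dots,x_n)$. It has dimension $2n$, and the map
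$$s:Y\dashrightarrow A,\qquad s(y_1,\dots,y_n)=\mu'(y_1)+\dots+\mu'(y_n),$$
is \'etale at $(x_1,\dots,x_n)$. By the additivity of $\sigma_A$,
$$s^*\sigma_A=m'\sum_{i=1}^n(\pi\circ{\rm pr}_i)^*\sigma_S.$$
The left hand side is generically nondegenerate, so $(\pi\circ{\rm pr}_i)_i:Y\dashrightarrow S^n$ is generically finite and dominant.

Finally, let $\mu:X\dashrightarrow A$ be given by Lemma \ref{lejac} for $f$, with $\mu^*\sigma_A=m\sigma$. Form the fiber product of $s$ and $\mu$ over a dense open set of $A$, and choose a component dominating $A$. Let $\Gamma$ be a smooth projective model of it on which the maps to $X$ and to $S^n$ are morphisms. Both maps are generically finite and surjective, and (\ref{eqdec}) holds with $\sigma_i=(m'/m)\sigma_S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coromain}]
If $\rho(X)\geq5$, an isotropic class exists by Meyer's theorem. Up to sign and reflections in prime exceptional divisors, a nonzero isotropic class becomes nef on a birational hyper-K\"ahler model of $X$ (see \cite{markman}, \cite{mz}). This model is a deformation of $X$ \cite{huy}, and it has a Lagrangian fibration by Remark \ref{remabase}. Surface decomposability is a birational property, so it remains to check that $C(c_{2n-2})\neq0$.

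For the four known types, $b_2\geq7$, and the constants $C(c_{2k})$ have been computed and are positive; see \cite{cot} for the two infinite series and \cite{bs} for O'Grady's examples. For $n=2$ one uses the classical inequality $C(c_2)>0$. For $n=3$, put
$$R=\frac{(2n-1)\,C(c_2)^2}{(2n-3)\,C(1)}>0,$$
where $C(1)$ and $C(c_2^2)$ are defined in the same way as $C(c_{2k})$. It is shown in \cite{bs} that
$$7C(c_2^2)-4C(c_4)=5R,\qquad C(c_2^2)\geq\frac{b_2+2n-4}{b_2+2n-2}\,R.$$
Hence $C(c_4)>0$ as soon as $b_2+2n>9$, which is the case here.

For the last assertion, let $C_i\subset S_i$, $i\leq k$, be general very ample curves. Each component of $\psi^{-1}(C_1\times\dots\times C_k\times S_{k+1}\times\dots\times S_n)$ through a general point of $\Gamma$ maps onto a coisotropic subvariety of $X$ of codimension $k$ whose characteristic leaves are algebraic. These subvarieties sweep out $X$.
\end{proof}

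\begin{rema}{\rm
A projective Lagrangian fibration has $b_2\geq4$. The inequality just used therefore shows that the case $k=2$ of Theorem \ref{theostrata} holds for all $n\geq3$, with no assumption on the deformation type.}
\end{rema}

\section{An example}

Let $X$ be a very general projective manifold of type ${\rm OG10}$ with a Lagrangian fibration. Then $\rho(X)=2$, and $T=H^2(X,\mathbb{Q})_{tr}$ has dimension $22$. Its Mumford-Tate group, in the sense of \cite{vgv}, is $SO(T,q)$. We describe the surface $S$ produced by the proof of Theorem \ref{theomain}.

\begin{prop}
The surface $S$ has Kodaira dimension $1$, and its elliptic fibration is not isotrivial.
\end{prop}

\begin{proof}
The surface $S$ is the space of leaves of $W$. With the notation of the proof of Proposition \ref{propcois}, applied to $f_2$, the components of the general fiber of $S\dashrightarrow Z$ are birational to the Stein factorizations $Q'$ of the maps $F\rightarrow Q$. Here $Q$ is an elliptic curve. We have $\eta_t(v_\xi)=\pm\xi(t)$, so the connected group $G_b$ acts nontrivially on $Q'$. Thus $Q'$ has genus $1$, and $S$ is birational to an elliptic surface.

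The morphism $\psi_*\phi^*$, followed by restriction to a factor of $S^n$, sends $\sigma$ to a nonzero multiple of $\sigma_S$. It therefore embeds the simple Hodge structure $T$ in $H^2(S,\mathbb{Q})_{tr}$. In particular $p_g(S)>0$. Since $\dim T=22$, the surface $S$ is birational neither to a $K3$ surface nor to an abelian surface. Its Kodaira dimension is thus $1$.

If the fibration were isotrivial, $S$ would be rationally dominated by a product $Q'\times C$ of curves. We would get an embedding $T\subset H^1(Q',\mathbb{Q})\otimes H^1(C,\mathbb{Q})$. By the universal property proved in \cite{vgv}, $H^1(Q',\mathbb{Q})$ would then occur in the first cohomology of the Kuga-Satake variety of $T$. This is impossible, since over $\mathbb{C}$ the latter is a sum of half-spin representations, which have dimension $2^{10}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{av} E. Amerik, M. Verbitsky. Collections of parabolic orbits in homogeneous spaces, homogeneous dynamics and hyperk\"ahler geometry, Int. Math. Res. Not. (2020).

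\bibitem{bs} T. Beckmann, J. Song. Second Chern class and Fujiki constants of hyperk\"ahler manifolds, Beitr. Algebra Geom.

\bibitem{cot} Y. Cao, G. Oberdieck, Y. Toda. Gopakumar-Vafa type invariants of holomorphic symplectic 4-folds, Comm. Math. Phys. (2024).

\bibitem{dcks} M. de Cataldo, Y.-J. Kim, C. Schnell. Meromorphic group actions and the support theorem for Lagrangian fibrations, arXiv:2607.12312.

\bibitem{em} P. Engel, M. Mauri. Hyperk\"ahler SYZ conjecture, arXiv:2610.12277.

\bibitem{vgv} B. van Geemen, C. Voisin. On a conjecture of Matsushita, Int. Math. Res. Not. (2016).

\bibitem{hs} M. Hartlieb, S. Shah. Equivalences via twisted hyperholomorphic sheaves from transverse Lagrangian fibrations, arXiv:2608.13403.

\bibitem{hurtubise} J. Hurtubise. Integrable systems and algebraic surfaces, Duke Math. J. 83 (1996).

\bibitem{huy} D. Huybrechts. Compact hyperk\"ahler manifolds: basic results, Invent. Math. 135 (1999); Erratum, 152 (2003).

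\bibitem{hwang} J.-M. Hwang. Base manifolds for fibrations of projective irreducible symplectic manifolds, Invent. Math. 174 (2008).

\bibitem{ho} J.-M. Hwang, K. Oguiso. Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration, Amer. J. Math. 131 (2009).

\bibitem{klv} L. Kamenova, S. Lu, M. Verbitsky. Kobayashi pseudometric on hyperk\"ahler manifolds, J. London Math. Soc. 90 (2014).

\bibitem{markman} E. Markman. A survey of Torelli and monodromy results for holomorphic-symplectic varieties, in \emph{Complex and differential geometry}, Springer (2011).

\bibitem{matsu1} D. Matsushita. Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds, Math. Res. Lett. 7 (2000).

\bibitem{matsu2} D. Matsushita. Higher direct images of dualizing sheaves of Lagrangian fibrations, Amer. J. Math. 127 (2005).

\bibitem{matsu3} D. Matsushita. On deformations of Lagrangian fibrations, in \emph{K3 surfaces and their moduli}, Birkh\"auser (2016).

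\bibitem{mz} D. Matsushita, D.-Q. Zhang. Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds, Math. Res. Lett. 20 (2013).

\bibitem{oguiso} K. Oguiso. Picard number of the generic fiber of an abelian fibered hyperk\"ahler manifold, Math. Ann. 344 (2009).

\bibitem{oai1} OpenAI. Projective-space bases of Lagrangian fibrations, preprint (2026), github.com/openai/math.

\bibitem{oai2} OpenAI. The strong hyperk\"ahler SYZ conjecture, preprint (2026), github.com/openai/math.

\bibitem{sv} A. Soldatenkov, M. Verbitsky. Hermitian-symplectic and K\"ahler structures on degenerate twistor deformations, preprint (2024).

\bibitem{verbitsky} M. Verbitsky. Degenerate twistor spaces for hyperk\"ahler manifolds, J. Geom. Phys. 91 (2015).

\bibitem{voisincois} C. Voisin. Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties, in \emph{K3 surfaces and their moduli}, Birkh\"auser (2016).

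\bibitem{voisintri} C. Voisin. Triangle varieties and surface decomposition of hyper-K\"ahler manifolds, in \emph{Recent developments in algebraic geometry}, London Math. Soc. Lecture Note Ser. 478 (2022).

\end{thebibliography}
\end{document}
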